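# Two perpendicular traces determine the wavenumber: a short proof that one wave determines a penetrable rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Li and Zou proved that a penetrable rectangle is determined by the far-field pattern of one TE-polarized plane wave. The existing proofs of the key local statement use inductions on Cartesian or polar expansion coefficients. We replace these inductions by one identity between formal power series. The proof needs no case distinction, and the material constants may be complex and unknown. The same identity shows that one plane wave determines a penetrable cuboid for the full Maxwell system in three dimensions.

## 1. Introduction

### The theorem

Fix $\kappa>0$ and a unit vector $d\in\mathbb R^2$. Let $D\subset\mathbb R^2$ be an open rectangle. Put $q=q_0$ in $D$ and $q=1$ outside, where $q_0\neq0,1$ is a constant. In TE polarization the electric field $u=(u_1,u_2)$ satisfies

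$$
(\partial_2,-\partial_1)(\nabla\times u)=\kappa^2q\,u,\qquad \nabla\times u=\partial_1u_2-\partial_2u_1 .
$$

The function $\nabla\times u$ and the tangential component $\nu^\perp\cdot u$ are continuous across $\partial D$, and $u-d^\perp e^{i\kappa x\cdot d}$ is radiating. Here $\nu$ is the outer normal and $(a_1,a_2)^\perp=(-a_2,a_1)$.

As in [7], we pass to the magnetic field $v=(i\kappa)^{-1}\nabla\times u\in H^1_{\rm loc}(\mathbb R^2)$. We have $(\partial_2v,-\partial_1v)=-i\kappa qu$, and therefore $\partial_\nu v=i\kappa q\,\nu^\perp\cdot u$. Hence $v$ solves

$$
\begin{cases}
\Delta v+\kappa^2q\,v=0&\text{in }\mathbb R^2\setminus\partial D,\\
v^-=v^+,\quad \partial_\nu v^-=\gamma\,\partial_\nu v^+&\text{on }\partial D,\\
v-e^{i\kappa x\cdot d}\ \text{ is radiating},
\end{cases}\tag{1}
$$

with $\gamma=q_0$. The signs $-$ and $+$ denote interior and exterior traces. The far-field pattern $v^\infty$ equals the scalar electric far-field pattern $u^\infty$. We treat $\gamma$ as an independent parameter.

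**Theorem 1.** *Let $v$ and $\tilde v$ solve (1), with the same $\kappa$ and $d$, for rectangles $D$ and $\tilde D$ with complex constants $(q_0,\gamma)$ and $(\tilde q_0,\tilde\gamma)$. Assume $q_0,\tilde q_0\ne1$ and $\gamma,\tilde\gamma\neq0$. If $v^\infty=\tilde v^\infty$, then $D=\tilde D$.*

The case $\gamma=q_0$, $\tilde\gamma=\tilde q_0$ gives the main theorem of Hu, Li and Zou [7, Theorem 1.1]. The condition $q_0\ne0$ is implicit there, since their transmission condition contains $1/q_0$.

### Previous work

For $\gamma=1$, Blåsten, Päivärinta and Sylvester [2] proved that right corners always scatter. Uniqueness from one wave for convex polygons is due to Elschner and Hu [5] and to Hu, Salo and Vesalainen [8].

For $\gamma\neq1$, the proof in [7] reduces the theorem to a local statement: a nonzero exterior field cannot be continued across a right corner. This is proved by inductions on the Taylor coefficients of a vector field, using elimination in four families of tridiagonal systems of growing size.

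The simplest earlier proof of the local statement that I know is due to Xiang and Hu [10, Lemmas 2.1 and 2.2], for $\gamma>0$, $\gamma\neq1$. They expand two solutions in double series in polar coordinates and derive four families of relations among the coefficients. They then separate odd from even angular modes and run an induction for each, using the Bessel recurrence.

Cakoni and Xiao [3] and Xiao [11] treat general angles and variable coefficients using complex geometrical optics solutions. When the normal derivative jumps at a right corner, their results exclude a class of fields, so they do not give Theorem 1.

### What is new

The new ingredient is Lemma 2 below. It rests on one observation: if $\Delta f+\alpha f=0$, then suitable generating functions of the traces of $f$ on two perpendicular lines differ by the factor $e^{\alpha t}$. This replaces all the coefficient analysis in [7] and [10], and it treats $\gamma=1$ and $\gamma\ne1$ together.

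The reduction to a corner and the use of the Cauchy–Kovalevskaya theorem follow [7], but we prove these steps here too. Section 2 is the complete proof of Theorem 1.

Section 3 is a further application. It proves uniqueness for cuboids in the three-dimensional Maxwell system, a case left open in [7, Section 1 and Remark 2.2].

### Standard facts used

1. **Analyticity** [6]. A distributional solution of $\Delta h+\alpha h=0$, with $\alpha\in\mathbb C$, is real analytic.
2. **Cauchy–Kovalevskaya** [6]. A linear constant-coefficient equation or first-order system, with analytic Cauchy data on a noncharacteristic hyperplane, has a unique analytic solution near each point of that hyperplane.
3. **Rellich's lemma** [4]. A radiating Helmholtz or Maxwell field with zero far-field pattern vanishes outside a large ball.

## 2. Proof of Theorem 1

Let $\Gamma_1$ and $\Gamma_2$ be the positive $x_1$-axis and the positive $x_2$-axis.

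**Lemma 2.** *Let $f,g$ be smooth near $0\in\mathbb R^2$, with*

$$\Delta f+\alpha f=0,\qquad \Delta g+\beta g=0,\qquad\alpha\ne\beta .$$

*Suppose that $g=af$ on $\Gamma_1$ and $g=bf$ on $\Gamma_2$, for nonzero constants $a,b$. Then $\partial_1^{2n}f(0)=\partial_2^{2n}f(0)=0$ for all $n\ge0$.*

*Proof.* For a smooth function $h$, define the formal power series

$$
X_h=\sum_{n\ge0}(\partial_1^2)^nh(0)\,\frac{t^n}{n!},\qquad
Y_h=\sum_{n\ge0}(-\partial_2^2)^nh(0)\,\frac{t^n}{n!}.
$$

The equation for $f$ gives $(-\partial_2^2)^nf=(\alpha+\partial_1^2)^nf$. By the binomial theorem,

$$Y_f=e^{\alpha t}X_f,\qquad\text{and likewise}\qquad Y_g=e^{\beta t}X_g .$$

Differentiating along $\Gamma_1$ and $\Gamma_2$ gives $X_g=aX_f$ and $Y_g=bY_f$. Hence

$$\big(be^{\alpha t}-ae^{\beta t}\big)X_f=0 .$$

The first factor is nonzero because $\alpha\ne\beta$. Since $\mathbb C[[t]]$ has no zero divisors, $X_f=0$, and then $Y_f=0$. ∎

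No convergence of $X_h$ or $Y_h$ is needed.

**Proposition 3.** *Let $B$ be a disc centred at $0$ such that $D\cap B$ is a sector bounded by $\Gamma_1$ and $\Gamma_2$. Let $v\in H^1(B)$ satisfy the first two lines of (1) in $B$, with $q_0\ne1$ and $\gamma\ne0$. Suppose that $v=f$ in $B\setminus\overline D$, where $\Delta f+\kappa^2f=0$ in all of $B$. Then $f=0$.*

*Proof.* Since $f$ is analytic, the Cauchy–Kovalevskaya theorem gives an analytic function $g$ in a smaller concentric disc $B'$ with

$$\Delta g+\kappa^2q_0\,g=0,\qquad g=f\ \text{ and }\ \partial_2g=\gamma\,\partial_2f\quad\text{on }\{x_2=0\}.$$

In $D\cap B'$, the difference $v-g$ solves the same equation and has zero Cauchy data on $\Gamma_1$. Near a point of $\Gamma_1$, its extension by zero is therefore a weak solution, hence analytic, hence zero. As $D\cap B'$ is connected, $v=g$ there. So $g$ inherits the transmission conditions on both sides:

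$$
g=f,\quad \partial_2g=\gamma\,\partial_2f\ \text{ on }\Gamma_1;\qquad
g=f,\quad \partial_1g=\gamma\,\partial_1f\ \text{ on }\Gamma_2 .
$$

Differentiating along the sides, we get for $j,k\in\{0,1\}$

$$
\partial_1^j\partial_2^kg=\gamma^k\,\partial_1^j\partial_2^kf\ \text{ on }\Gamma_1,\qquad
\partial_1^j\partial_2^kg=\gamma^j\,\partial_1^j\partial_2^kf\ \text{ on }\Gamma_2 .
$$

Lemma 2, applied to $\partial_1^j\partial_2^kf$ and $\partial_1^j\partial_2^kg$, gives $\partial_1^{2n+j}\partial_2^kf(0)=0$ for all $n\ge0$. Thus the analytic functions $f(x_1,0)$ and $\partial_2f(x_1,0)$ vanish identically. These are the Cauchy data of $f$, so $f=0$. ∎

*Proof of Theorem 1.* The set $G=\mathbb R^2\setminus(\overline D\cup\overline{\tilde D})$ is connected. Indeed, each $x\in G$ lies in an open half-plane missing $\overline D$ and in one missing $\overline{\tilde D}$. Their intersection is convex and unbounded, so it joins $x$ within $G$ to the exterior of a large disc. By Rellich's lemma and analyticity, $v=\tilde v$ in $G$.

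Suppose $D\ne\tilde D$. By convexity, one rectangle, say $D$, has a vertex outside the closure of the other. After a rigid motion this vertex is $0$ and its sides lie along $\Gamma_1$ and $\Gamma_2$. Proposition 3 with $f=\tilde v$ shows that $\tilde v=0$ near $0$. By analyticity, $\tilde v=0$ in the whole exterior of $\tilde D$. This is impossible, because the scattered field decays and so $|\tilde v(x)|\to1$ as $|x|\to\infty$. ∎

**Remarks.**

(a) Proposition 3 is local, so it applies to any scatterer with a corner of angle $\pi/2$ or $3\pi/2$. It therefore also gives the two corollaries of [7]:

- Two scatterers have different far-field patterns if one has a right corner that lies outside the closure of the other and on the boundary of the unbounded component of $G$. Take $f=\tilde v$.
- A right corner scatters every incident wave that is not identically zero near it. Take $f$ to be the incident wave.

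(b) Proposition 3 fails for $q_0=1$, whatever $\gamma$ is, as $v=f=\cos\kappa x_1$ shows. Compare the examples in [11, Section 2].

(c) Lemma 2 uses the right angle to write $\Delta$ as a sum of two operators, each tangential to one side. We make no claim about other angles.

## 3. The full Maxwell system

Now let $D\subset\mathbb R^3$ have constant permittivity $\varepsilon\in\mathbb C$ and permeability $\mu\in\mathbb C$. The total fields belong to $H_{\rm loc}(\operatorname{curl};\mathbb R^3)$, so their tangential traces are continuous across $\partial D$. Inside $D$ they satisfy

$$\operatorname{curl}E=i\kappa\mu H,\qquad \operatorname{curl}H=-i\kappa\varepsilon E.\tag{2}$$

Outside $D$ they satisfy the *background system*, which is (2) with $\varepsilon=\mu=1$. The incident electric field is $p\,e^{i\kappa x\cdot d}$, with $|d|=1$, $p\ne0$ and $p\cdot d=0$. The scattered field is radiating.

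**Theorem 4.** *Let $D,\tilde D\subset\mathbb R^3$ be bounded convex polyhedra in which every vertex is an endpoint of an edge with dihedral angle $\pi/2$. Let their constants satisfy $\varepsilon\mu\notin\{0,1\}$ and $\tilde\varepsilon\tilde\mu\notin\{0,1\}$. If their electric far-field patterns agree for one incident plane wave, then $D=\tilde D$.*

This class contains all cuboids and, more generally, all right prisms over convex polygons.

Liu and Xiao [9] proved that a right corner scatters all electromagnetic waves outside an exceptional class. Blåsten, Liu and Xiao [1] obtained uniqueness from one measurement under admissibility conditions that include non-vanishing of the field at the corners. Those papers allow variable coefficients. Theorem 4 requires constant coefficients but imposes no condition on the field, and to my knowledge it is new.

**Proposition 5.** *Let $B$ be a ball centred at $0$ with $D\cap B=\{x_1>0,\ x_2>0\}\cap B$, and let $\varepsilon\mu\notin\{0,1\}$. Suppose that the total field agrees in $B\setminus\overline D$ with a solution $(E,H)$ of the background system in all of $B$. Then $E=H=0$.*

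*Proof.* Solutions of (2) are divergence free. Their components satisfy $\Delta h+\kappa^2\varepsilon\mu\,h=0$, so they are analytic.

*Step 1: continuation of the interior field.* For unknown fields $E',H'$ put

$$R=\operatorname{curl}E'-i\kappa\mu H',\qquad S=\operatorname{curl}H'+i\kappa\varepsilon E' .$$

The six equations

$$R_1=R_3=S_1=S_3=\operatorname{div}E'=\operatorname{div}H'=0$$

express $\partial_2(E',H')$ in terms of $(E',H')$ and its first derivatives in $x_1$ and $x_3$. By the Cauchy–Kovalevskaya theorem, they have an analytic solution in a smaller concentric ball $B'$ with

$$E'=(E_1,\ E_2/\varepsilon,\ E_3),\qquad H'=(H_1,\ H_2/\mu,\ H_3)\qquad\text{on }\{x_2=0\}.\tag{3}$$

On this plane, $R_2=\partial_3E_1-\partial_1E_3-i\kappa H_2=0$. Also $\partial_2R_2=\operatorname{div}R=0$ in $B'$. Hence $R=0$, and likewise $S=0$. So $(E',H')$ solves (2).

The difference between the interior field and $(E',H')$ has zero tangential traces on the face $x_2=0$. Near a point of that face, its extension by zero is a weak solution of (2), hence analytic, hence zero. So $(E',H')$ equals the interior field in $D\cap B'$.

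The tangential components therefore match on the other face as well. Together with the first components of the Maxwell equations, this gives

$$E'=(E_1/\varepsilon,\ E_2,\ E_3),\qquad H'=(H_1/\mu,\ H_2,\ H_3)\qquad\text{on the face }x_1=0.\tag{4}$$

*Step 2: the trace identity.* Let $\mathcal N$ be the space of solutions of $\Delta h+\kappa^2h=0$ in $B'$ such that $\partial_2^{2n}h=0$ on the edge $\{x_1=x_2=0\}$ for all $n\geq0$. It is closed under $\partial_3$ and $\partial_2^2$, and hence, by the equation, under $\partial_1^2$. Therefore

$$h,\ \partial_1h,\ \partial_2h,\ \partial_1\partial_2h\in\mathcal N\quad\Longrightarrow\quad h=0,\tag{5}$$

because every derivative of such an $h$ vanishes at $0$.

The proof of Lemma 2 applies at each point of the edge, with $\partial_1^2$ replaced by $\partial_1^2+\partial_3^2$, which is tangential to the face $x_2=0$. We use it with $\alpha=\kappa^2$ and $\beta=\kappa^2\varepsilon\mu$.

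By (3) and (4), the pairs $(E_k,E_k')$ and $(H_k,H'_k)$ have proportional traces on both faces, with nonzero factors.

The pairs $(\partial_kE_k,\partial_kE_k')$ and $(\partial_kH_k,\partial_kH'_k)$, with no summation over $k$, have equal traces on both faces. On the face $x_j=0$, this follows by tangential differentiation when $k\ne j$. It then follows for $k=j$ because all the fields are divergence free. We conclude that

$$E_k,\ H_k,\ \partial_kE_k,\ \partial_kH_k\in\mathcal N\qquad(k=1,2,3).$$

*Step 3: conclusion.* The background system gives

$$
-i\kappa\,\partial_2E_1=\partial_2^2H_3-\partial_3(\partial_2H_2),\qquad
\partial_1\partial_2E_1=-(\partial_2^2+\partial_3^2)E_2-i\kappa\,\partial_3H_1 .
$$

Both right-hand sides lie in $\mathcal N$, so $E_1=0$ by (5).

The same identities hold with the indices $1$ and $2$ interchanged and $\kappa$ replaced by $-\kappa$, so $E_2=0$. Replacing $(E,H)$ by $(H,-E)$ gives $H_1=H_2=0$. The third components of the background system now give $E_3=H_3=0$. ∎

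*Proof of Theorem 4.* As in Section 2, the common exterior of $D$ and $\tilde D$ is connected, and the two total fields agree there.

Suppose $D\neq\tilde D$. One polyhedron, say $D$, has a vertex outside the closure of the other. Some interior point of a right-angled edge ending at this vertex also lies outside $\overline{\tilde D}$. By Proposition 5, the total field for $\tilde D$ vanishes near that point, and hence in the whole exterior of $\tilde D$. This contradicts $|\tilde E(x)|\to|p|\neq0$ as $|x|\to\infty$. ∎
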